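# Dessins d'enfants with prescribed Zapponi class

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dessin d'enfant with even vertex degrees is orientable in the sense of Zapponi exactly when a certain 2-torsion point of the Jacobian vanishes. We extend the known characterisations of this property to all values of this class, and to $n$-torsion, and we prove that every value occurs on every curve over $\overline{\mathbb Q}$. The proof rests on a strengthening of Belyi's theorem: every non-zero rational function on such a curve becomes a Belyi function when multiplied by a suitable $n$-th power. All the classes can be realised with a single passport, and all those of order $n$ with a single monodromy permutation group. In particular, the sphere is the only Belyi surface on which the passport determines Z-orientability.

## 1. Introduction

Belyi [1] showed that every curve $S$ over $\overline{\mathbb Q}$ has a *Belyi function*, a non-constant map $\beta:S\to\widehat{\mathbb C}$ unbranched outside $\{0,1,\infty\}$. Such curves are called *Belyi surfaces*. The graph $\beta^{-1}[0,1]$, with white vertices over $0$ and black vertices over $1$, is a *dessin* $\mathcal D$. The absolute Galois group permutes dessins, and one looks for invariants which separate its orbits.

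Extending a notion of Zapponi, Girondo, González-Diez, Hidalgo and Jones [5] call $\mathcal D$ *Z-orientable* if its faces can be 2-coloured with different colours on the two sides of each edge. Their Theorem 1 gives several equivalent conditions, the first being that $\beta(1-\beta)$ is a square. They also show that every Belyi surface carries such a dessin. Their Theorem 2 concerns the number $\mathrm{tot}(\mathcal D)\in\{0,1,3\}$ of Z-orientable dessins among the three obtained by cyclically permuting $0,1,\infty$. It says that $\mathrm{tot}$ is independent of the passport and of the abstract monodromy group, stabiliser and automorphism group. The examples proving it have genus at least $1{,}108{,}801$.

Here we study the obstruction to Z-orientability, rather than only its vanishing. Let $n\ge2$, and suppose that $n$ divides all vertex degrees of $\mathcal D$. Define the *Z-class* of $\mathcal D$ to be the $n$-torsion point
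$$z(\mathcal D)=\Big[\tfrac1n\operatorname{div}\frac{\beta}{1-\beta}\Big]\in J(S)[n]$$
of the Jacobian. Its formation commutes with the Galois action.

For each $\varepsilon\in J(S)[n]$ choose $f_\varepsilon\in\overline{\mathbb Q}(S)$ with divisor $nE$, where $E$ represents $\varepsilon$. The winding number of $f_\varepsilon$ modulo $n$ is a character $\chi_\varepsilon:\pi_1(S)\to\mathbb Z_n$. Let $\Gamma\le F_2=\langle x,y\rangle$ be the stabiliser of an edge, where $x$ and $y$ are the standard loops around $0$ and $1$.

**Theorem 1.** *Let $S$ be a Belyi surface, $n\ge2$ and $\varepsilon\in J(S)[n]$. A dessin $\mathcal D$ on $S$ has Z-class $\varepsilon$ if and only if any one of the following holds.*

1. *$\beta/(1-\beta)=f_\varepsilon h^n$ for a meromorphic function $h$ on $S$.*
2. *Each closed curve $c$ which avoids the vertices and is transverse to the edges crosses them $\chi_\varepsilon(c)$ times modulo $n$, counted with signs.*
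3. *The homomorphism $F_2\to\mathbb Z_n$ with $x\mapsto1$, $y\mapsto-1$ agrees on $\Gamma$ with $\chi_\varepsilon$.*
4. *The lift of $\mathcal D$ to the unbranched, possibly disconnected cover $w^n=f_\varepsilon$ covers the dessin of degree $n$ and type $(n,n,1)$ equivariantly for $\mathbb Z_n$.*

*Moreover, there is a dessin on $S$ with these properties.*

For $n=2$ and $\varepsilon=0$ this gives [5, Theorem 1]. For a criterion for the existence of $n$-th roots see also García and Hidalgo [4]. The equivalences are elementary. The substance of Theorem 1 is the last assertion, which follows from this form of Belyi's theorem.

**Theorem 2.** *For every $n\ge2$ and every finite set $B\subset\overline{\mathbb Q}$ there is a non-zero polynomial $\gamma(t)=t\,r(t)^n$, with $r\in\overline{\mathbb Q}[t]$, which maps $B$ and its own finite critical points into $\{0,1\}$. Hence for every Belyi surface $S$ and every non-zero $f\in\overline{\mathbb Q}(S)$, some product $fh^n$ is a Belyi function.*

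The dessins in Theorem 1 can be chosen to share their standard invariants.

**Theorem 3.** *On every Belyi surface $S$, and for every $n\ge2$, there are dessins $\mathcal D_\varepsilon$ $(\varepsilon\in J(S)[n])$ with $z(\mathcal D_\varepsilon)=\varepsilon$ such that:*

1. *they all have the same passport;*
2. *they all have trivial automorphism group;*
3. *those for which $\varepsilon$ has order exactly $n$ have monodromy groups which are isomorphic as permutation groups.*

Thus in positive genus the Z-class is independent of the surface, the passport and the monodromy permutation group taken together. No such statement holds for $\mathrm{tot}$, which the permutation group determines (Remark 14). For $\mathrm{tot}$ itself we extend [5, Theorem 2] to all but finitely many genera.

**Theorem 4.** *For $g=26$ and for every $g\ge2031$ there are five dessins of genus $g$ with the same passport, the same abstract monodromy group and generating triple, and isomorphic stabilisers and automorphism groups, for which $\mathrm{tot}$ equals $0,1,1,1,3$. In each of the three middle cases a different twist is Z-orientable.*

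Other refinements of Belyi's theorem control the behaviour at given points (Mochizuki [6], Scherr and Zieve [7]) or bound the ramification indices (Buonerba [3]). They do not prescribe the class of the function modulo $n$-th powers. Our proof borrows two known devices. One is to remove irrational branch values by forcing critical points to be rational, as in [3, Lemma 1.2], which follows Bogomolov–Tschinkel and Bogomolov–Qian. The other is to choose exponents by means of a logarithmic derivative, which goes back to Belyi (see also [2]). We need these exponents to satisfy congruences, and this requires a $p$-adic preparation of the branch values.

Section 3 proves the equivalences in Theorem 1, and Sections 4, 5 and 6 prove Theorems 2, 3 and 4. Remark 15 records what remains open.

## 2. Preliminaries and notation

The *passport* of a dessin lists the cycle types of its monodromy permutations $\sigma_0,\sigma_1,\sigma_\infty$. If $M$ is the monodromy group and $H$ is the stabiliser of an edge, the automorphism group is $N_M(H)/H$. The group $\Gamma$ is the fundamental group of $S\setminus\beta^{-1}\{0,1,\infty\}$, so it maps onto $\pi_1(S)$. By [5], the dessin $\mathcal D$ and its cyclic twists $\mathcal D'$ and $\mathcal D''$ are Z-orientable exactly when $\beta(1-\beta)$, $1-\beta$ and $\beta$, respectively, are squares.

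Suppose that $\gamma\circ F$ is a Belyi function, where $\gamma$ is a rational function of degree $l$. Its passport depends only on $\gamma$ and on the cycle type of $F$ over each point. Its monodromy group embeds in $\mathrm{Mon}(F)\wr\mathrm{Mon}(\gamma)$. There are $l$ blocks, one for each sheet of $\gamma$, and the stabiliser of a block induces $\mathrm{Mon}(F)$ on it.

## 3. Characterisations of the Z-class

*Proof of Theorem 1, assuming Theorem 2.* Put $\tau=\beta/(1-\beta)$. The Z-class is defined and equals $\varepsilon$ exactly when $\operatorname{div}\tau=n(E+\operatorname{div}h)$ for some $h$. Constants are $n$-th powers, so this is (1).

A non-zero meromorphic function is an $n$-th power exactly when its winding number is divisible by $n$ along every loop avoiding its zeros and poles. So (1) says that the winding number of $\tau$ is congruent to $\chi_\varepsilon$.

The edges, directed from white to black, are the lifts under $\tau$ of the positive real axis. Hence this winding number counts crossings of edges, with sign $+$ from right to left. This gives (1) $\Leftrightarrow$ (2). The function $t/(1-t)$ has winding numbers $1$ and $-1$ along $x$ and $y$, which gives (1) $\Leftrightarrow$ (3).

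The dessin in (4) has Belyi function $u^n/(1+u^n)$. An equivariant covering of it is a function $u=wh$, with $h$ a function on $S$, such that $u^n=\tau$. This gives (1) $\Leftrightarrow$ (4).

Finally, if $b=f_\varepsilon h^n$ is a Belyi function, then so is $\beta=b/(b-1)$, and $\beta/(1-\beta)=-b$ satisfies (1). $\square$

When $\varepsilon=0$, condition (2) says that the faces can be labelled by $\mathbb Z_n$ so that the label increases by $1$ across each edge. Condition (3) then says that the edges fall into $n$ blocks which $\sigma_0$ and $\sigma_1$ rotate in opposite directions. For $n=2$ these are the combinatorial and group-theoretic conditions of [5].

## 4. Proof of Theorem 2

Let $P$ be the product of the primes up to $n$, let $\ell>n$ be a prime, and put $N=P^\ell$. Then $n!$ divides $N$. In this section $p$ denotes a prime dividing $P$, $v$ is the valuation of $\overline{\mathbb Q}_p$ with $v(p)=1$, and $\mathcal O$ is its valuation ring. Assertions about valuations of algebraic numbers refer to every such $p$ and every embedding in $\overline{\mathbb Q}_p$.

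Call a non-zero polynomial over $\overline{\mathbb Q}$ *admissible* if it has the form $t^ar(t)^N$ with $a\ge1$ prime to $N$. Scalings $t\mapsto ct$ are admissible, and so are composites of admissible polynomials.

For finite sets $B,B'\subset\overline{\mathbb Q}^*$, write $B\to B'$ if some admissible polynomial maps $B$ and its own finite critical points into $B'\cup\{0\}$. This relation is transitive. It suffices to prove that $B\to\{1\}$ for every $B$, because we can then raise the polynomial to a power to make $a\equiv1\pmod N$.

Define
$$U_p=p^{N\mathbb Z}(1+2pN\mathcal O)\le\overline{\mathbb Q}_p^{\,*}.$$
Let $U$ be the Galois-stable group of algebraic numbers which lie in $U_p$ for every $p$ and every embedding.

**Lemma 5.** *The group $U$ is torsion-free and contains $(\mathbb Q^*)^N$. For each $k$ there is a positive multiple $e(k)$ of $N$ such that $y^{e(k)}\in U$ for all $y\ne0$ of degree at most $k$ over $\mathbb Q$.*

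*Proof.* The only root of unity in $1+2pN\mathcal O$ is $1$. Since $(p-1)p^\ell$ divides $N$, we have $(\mathbb Z_p^*)^N\subset1+2pN\mathbb Z_p$. Finally, $\mathbb Q_p$ has finitely many extensions $L$ of degree at most $k$, and $U_p\cap L^*$ has finite index in each $L^*$. $\square$

The first step moves an arbitrary set into $U$. We give each point a close companion, and choose the distance between them so as to correct the two nearby critical values.

**Lemma 6.** *For every $B$ there is a finite set $B'\subset U$ with $B\to B'$.*

*Proof.* Let $B=\{\alpha_1,\dots,\alpha_k\}$. Take $q=P^s$ with $s$ large, and put $m=q^2$, a multiple of $N$. Choose $m$-th roots of the $\alpha_i$, and define
$$\delta_i=\frac{q\,\alpha_i^{-1/m}}{\alpha_i\prod_{j\ne i}(\alpha_i-\alpha_j)^2},\qquad h(t)=\prod_i(t-\alpha_i)(t-\alpha_i-\delta_i),\qquad \gamma=t\,h^m .$$
Then $\gamma$ is admissible and vanishes on $B$.

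In the following $p$-adic estimates the implied constants are independent of $s$ and of the embedding. The absolute values $|\delta_i|$ are comparable to $|q|$. So for large $s$ the $2k$ roots of $h$ are distinct, and their mutual distances are at least a constant times $|q|$.

The critical points of $\gamma$ with non-zero value are the solutions of
$$1+\sum_{h(z)=0}\frac{mt}{t-z}=0,$$
and there are at most $2k$ of them. Fix a root $z\in\{\alpha_i,\alpha_i+\delta_i\}$, substitute $t=z(1+my)$, and multiply by $y$. The equation becomes
$$y+1+\eta(y)=0,$$
where $\eta$ is a power series converging on $|y|\le1$ with coefficients $O(m/q)=O(q)$. By Hensel's lemma there is a solution $y=-1+O(q)$. As $z$ varies we obtain $2k$ distinct critical points, hence all of them.

At the critical point $c$ attached to $z$ we have $c=\alpha_i(1+O(q))$ and
$$h(c)=-mz\,h'(z)(1+O(q))=\pm mq\,\alpha_i^{-1/m}(1+O(q)).$$
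Since $m$ is even, $\gamma(c)=(mq)^m(1+O(q))$. For large $s$ this lies in $U_p$, by Lemma 5. $\square$

Next consider the admissible polynomials
$$\varphi(t)=t\Big(\frac{N+1-t}{N}\Big)^N,\qquad \varphi_j(t)=\varphi^{\circ j}(t^\ell).$$
The finite critical points of $\varphi$ are $1$ and $N+1$. So each $\varphi_j$ fixes $1$ and has its finite critical values in $\{0,1\}$.

**Lemma 7.** *If $x\in U_p$ and $v(x)\ge0$, then $\varphi_j(x)\in U_p$ for all $j$, and $\varphi_j(x)\to1$ uniformly for bounded $v(x)$.*

*Proof.* For $y\in2p\mathcal O$ and $i\ge2$ we have $(i-1)v(y)\ge v(i)+1$. Since $\binom Ni=\frac Ni\binom{N-1}{i-1}$, it follows that
$$(1-y)^N\equiv1-Ny\pmod{pNy\,\mathcal O}.\tag{4.1}$$
If $u\in U_p$ and $v(u)>0$, then $u\in2p\mathcal O$, and (4.1) gives
$$\varphi(u)=u\Big(\frac{N+1}N\Big)^N\Big(1-\frac u{N+1}\Big)^N\in U_p,\qquad v(\varphi(u))=v(u)-N\ell .$$
Now $v(x^\ell)$ is a non-negative multiple of $N\ell$. So after $v(x)/N$ steps the orbit of $x^\ell$ reaches a point $1+Ny$ with $y\in2p\mathcal O$. By (4.1),
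$$\varphi(1+Ny)=(1+Ny)(1-y)^N\equiv1\pmod{pNy\,\mathcal O}.$$
Each further step therefore increases $v(y)$ by at least $1$. $\square$

**Lemma 8.** *If $B\subset U$, then $B\to B'$ for some $B'\subset U\cap\mathbb Q$.*

*Proof.* We may assume that $B$ is Galois-stable. We use induction on the number $k$ of its irrational elements. Choose an integer $s$ with
$$s\ge k+v(e(k))+k\,v(2pN)\quad\text{for all }p.$$
Choose $\lambda\in(\mathbb Q^*)^N$ such that $v\ge0$ on $\lambda B$, and apply $\varphi_j(\lambda t)$ with $j$ large. This does not increase the number of irrational elements. By Lemma 7 we may therefore assume that $v(x-1)\ge2s$ for all $x\in B$.

Let $\mu=\prod_{i=1}^d(t-\alpha_i)$ be the minimal polynomial of an irrational element of $B$, so that $d\le k$. Put $L(t)=t\mu'(t)/\mu(t)$. The rational number $\sum\alpha_i^{-1}$ is congruent to $d$ modulo $p^{2s}$, so it is non-zero. Hence $L$ is negative on a real interval with endpoint $0$.

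By weak approximation this interval contains infinitely many $t_0\in\mathbb Q$ with $v(t_0-1)=s$. For such a $t_0$,
$$L(t_0)=\frac{t_0}{t_0-1}\sum_i\frac{t_0-1}{t_0-\alpha_i}$$
has valuation $v(d)-s$, because the sum is congruent to $d$ modulo $p^s$. We can thus write $-L(t_0)=a/m$ with positive integers $a,m$, where $a$ is prime to $P$ and $v(m)=s-v(d)$. After multiplying both by an integer prime to $P$, we may assume that $e(k)$ divides $m$.

The polynomial $\gamma=t^a\mu^m$ is admissible. Its critical points with non-zero value are roots of
$$\nu=a\mu+mt\mu'\in\mathbb Q[t].$$
This polynomial has degree $d$ and has the rational root $t_0$. It is congruent to $a(t-1)^d$ modulo $(2pN)^k$, and its leading coefficient is a unit. So all its roots lie in $1+2pN\mathcal O$, and therefore in $U$.

If $y$ is a root of $\nu$ or an element of $B$, then $y\in U$ has degree at most $k$. By Lemma 5, $\gamma(y)=y^a\mu(y)^m$ lies in $U\cup\{0\}$. The new set is Galois-stable. We have sent $d$ irrational points to $0$ and created at most $d-1$, which completes the induction. $\square$

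Since $N$ is even, admissible polynomials with real coefficients cannot bring together points of opposite signs. We deal with signs by passing through $\mathbb Q(i)$. Write $U^+=U\cap\mathbb Q_{>0}$.

**Lemma 9.** *If $B\subset U\cap\mathbb Q$, then $B\to B'$ for some $B'\subset U^+$.*

*Proof.* Multiply $B$ by $1+2PNi\in U$ and adjoin complex conjugates. This gives a subset of $U\cap\mathbb Q(i)$ containing no negative real number. We repeat the induction of Lemma 8, making the choices so that this property persists.

If $x\in U$ is non-real, then $x/\bar x$ is not a root of unity, so no positive power of $x$ is real. Fix one non-real $x$ in the set, and choose a positive $b\equiv1\pmod N$ with $\operatorname{Re}x^{b\ell}>0$. In place of $\varphi_j(\lambda t)$ use
$$\varphi_j(\lambda t^b)=c\,\lambda^\ell t^{b\ell}+\text{higher terms},\qquad c>0 .$$
The choice of $j$ depends on $\lambda$ only through its valuations, so we may then take $\lambda$ as small as we like in $\mathbb R$. Non-real points now stay non-real, positive points stay positive, and the image $\alpha$ of $x$ has positive real part.

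Let $\mu$ be the minimal polynomial of $\alpha$, and choose $t_0$ in $(0,\operatorname{Re}\alpha)$, where $L$ is negative. The quadratic $\nu$ has positive leading and constant coefficients. So both its roots are positive rationals, and $\gamma$ takes positive values at them and at all other positive points.

Let $y\ne\alpha,\bar\alpha$ be another non-real point of the set. Then $y^a\mu(y)^m$ is real for at most one ratio $a/m$, since otherwise a power of $y$ would be real. There are infinitely many choices of $t_0$, so we can avoid these finitely many ratios. $\square$

*Proof of Theorem 2.* By Lemmas 6, 8 and 9 we may assume that $B\subset U^+$. We show how to replace two of its points by one. Every map used below preserves $U^+\cup\{0\}$, so we need only follow these two points and the critical values.

Scale the pair to $\{1,b\}$. Let $m$ be a high power of $N$, and apply
$$t(t-1)^m/\kappa,\qquad \kappa=\frac{m^m}{(m+1)^{m+1}}\in U^+ .$$
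This sends $1$ to $0$, and its only non-zero critical value is $1$. The image $b'$ of $b$ satisfies
$$v(b')=v(b)+m\big(v(b-1)-v(m)\big)<0 .$$
Divide by $b'$ to obtain the pair $\{1,1/b'\}$, and apply $\varphi_j$ with $j$ large. By Lemma 7 we obtain $\{1,x\}$ with $v(x-1)\ge v(N)$.

If $x=1$ we are done. Otherwise we may assume, after scaling, that $x>1$. Write $x-1=m'/a$ in lowest terms. Then $N$ divides $m'$ and $a$ is prime to $N$. The admissible polynomial $t^a(t-x)^{m'}$ sends $x$ to $0$, and its only critical point with non-zero value is $1$. So the pair has become a single point. By induction, $B\to\{1\}$.

For the last assertion, we may multiply $f$ by an $n$-th power to make it non-constant. Let $B$ be its set of finite critical values. Then $\gamma\circ f=f\cdot r(f)^n$ is a Belyi function. $\square$

## 5. Proof of Theorem 3

We choose the functions $f_\varepsilon$ in general position, match up their critical values by one polynomial, and then apply Theorem 2. We need a standard dimension count (compare [3, §1.1]).

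**Lemma 10.** *Let a smooth variety over $\overline{\mathbb Q}$ parametrise functions $f$ on a curve, together with finite sets $\Sigma_f$ containing their zeros and poles. Suppose that the first-order variations $\delta f/f$ take arbitrary values on every effective divisor of degree at most $4$ disjoint from $\Sigma_f$. Then for general $f$ the critical points outside $\Sigma_f$ are simple, and their values are distinct and avoid any given finite set.*

*Proof.* At a fixed point, a degenerate critical point imposes two independent conditions on $f$, and so does a critical point with a given value. At a fixed pair of points, two critical points with the same value impose three. The points vary in dimensions one, one and two. $\square$

Let $S$ have genus $g$, and put $m=2g+3$ and $d=nm$. For each $\varepsilon$ consider the functions with divisor $n(Z_0-Z_\infty)$, where $Z_0$ and $Z_\infty$ are disjoint reduced divisors of degree $m$ and $Z_0-Z_\infty$ represents $\varepsilon$.

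Such functions exist by Riemann–Roch. The Abel–Jacobi map is a submersion at any $2m$ distinct points, so they form a smooth variety of dimension $2m-g+1$. The map $\delta f\mapsto\delta f/f$ embeds each tangent space in $H^0(S,Z_0+Z_\infty)$, which has the same dimension. As $2m\ge2g+3$, Lemma 10 applies.

We may thus choose $f_\varepsilon$ of degree $d$, with cycle type $n^m$ over $0$ and $\infty$, and with exactly $s=2m+2g-2$ further critical values $b_{\varepsilon,1},\dots,b_{\varepsilon,s}$. The local monodromy at each of these is a transposition. After scaling the functions, all the $b_{\varepsilon,j}$ are distinct.

If $\varepsilon$ has order $n$, then $\mathrm{Mon}(f_\varepsilon)=S_d$. Indeed, suppose that $f_\varepsilon=u\circ h$ with both degrees greater than $1$. Then $u$ can be branched only over $0$ and $\infty$, so we may write $f_\varepsilon=h^e$ with $e>1$. This gives $e\mid n$ and $(n/e)\varepsilon=0$, a contradiction. So the group is primitive, and it contains a transposition.

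Next let $\Pi=\prod_{\varepsilon,j}(t-b_{\varepsilon,j})$. Choose a polynomial $r_0$ of smaller degree with $b_{\varepsilon,j}\,r_0(b_{\varepsilon,j})^n=j$ for all $\varepsilon$ and $j$. Put
$$\gamma_1=t\,(r_0+\Pi q)^n ,$$
where $q$ is a general polynomial of degree at least $3$. By Dirichlet's theorem we can arrange that $k=\deg\gamma_1$ is a prime greater than $d+1$.

For general $q$ the points $b_{\varepsilon,j}$ are not critical for $\gamma_1$. By Lemma 10, the non-zero finite critical values of $\gamma_1$ avoid $1,\dots,s$ and have transpositions as local monodromy. Such values exist, since $\gamma_1$ has more than one root. Hence $\mathrm{Mon}(\gamma_1)=S_k$.

Over each point of the sphere, the cycle type of $F_\varepsilon=\gamma_1\circ f_\varepsilon$ is independent of $\varepsilon$. Over $1$ it is a single transposition. So $\mathrm{Mon}(F_\varepsilon)=S_d\wr S_k$ when $\varepsilon$ has order $n$.

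Apply Theorem 2, with $n\cdot(6k)!$ in place of $n$, to the common finite critical values of the $F_\varepsilon$. We obtain a polynomial $\gamma_2$ whose degree $l$ has no prime factor up to $6k$. Let $\mathcal D_\varepsilon$ be the dessin obtained from the Belyi function $\gamma_2\circ F_\varepsilon$ by exchanging $1$ and $\infty$, as in Section 3. Then $z(\mathcal D_\varepsilon)=\varepsilon$, and these dessins have the same passport. This proves (1).

For the other two parts we need the following lemma. Its middle step uses the relation between linked blocks and pull-backs found in Singh [8, Theorems 3.3 and 3.4], which builds on work of König, Neftin and Rosenberg.

**Lemma 11.** *Let $F=\gamma_1$, or let $F=F_\varepsilon$ with $\varepsilon$ of order $n$. Let $W=\mathrm{Mon}(F)$, with commutator subgroup $W'$. Then $M=\mathrm{Mon}(\gamma_2\circ F)$ contains $(W')^l$.*

*Proof.* We first note the following.

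$(*)$ *If $X\le W$ is normalised by $W'$ and has non-trivial image in $S_k$, then $X\ge W'$.*

This is clear for $W=S_k$. For $W=S_d\wr S_k$, the successive chief factors of $W'$ are $A_d^k$, the even-weight subspace of $\mathbb F_2^k$, and $A_k$. The middle one is irreducible because $k$ is odd. The group $X$ centralises none of them. Taking commutators with each in turn shows that $X\ge W'$.

Let $M_0$ be the kernel of $M\to\mathrm{Mon}(\gamma_2)$. Let $p_i:M_0\to W$ be its action on the $i$-th block, and let $\pi_i:M_0\to S_k$ be the induced map. Since $\gamma_1$ and $\gamma_2$ are polynomials, the $l$-th power of the monodromy at $\infty$ lies in $M_0$, and each $\pi_i$ sends it to a $k$-cycle. As $p_i(M_0)$ is normal in $W$, it contains $W'$ by $(*)$.

We claim that the groups $\ker\pi_i$ are distinct. Equality of these kernels is an $M$-invariant equivalence relation on the sheets of $\gamma_2$. It therefore gives a factorisation $\gamma_2=\gamma_3\circ\psi$ into polynomials, where $e=\deg\psi$ is the size of a class.

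The stabiliser of the class of $i$ acts by conjugation on $(M_0/\ker\pi_i)'\cong A_k$. This defines a homomorphism to $\mathrm{Aut}(A_k)=S_k$. On the stabiliser of $i$ it is the monodromy of $\gamma_1$. In other words, $\gamma_1$ is the pull-back along $\psi$ of a covering with group $S_k$.

Let $w$ run over the finite branch values of that covering, and let $o_w$ be the orders of the local monodromies. These monodromies generate $S_k$, which is neither cyclic nor dihedral. So $\sum_w(1-1/o_w)\ge7/6$.

Each point of $\psi^{-1}(w)$ either has multiplicity divisible by $o_w$ or is a finite critical value of $\gamma_1$. There are fewer than $k$ points of the second kind. Therefore
$$e-1\ \ge\ \sum_w\big(e-|\psi^{-1}(w)|\big)\ >\ \tfrac76e-k .$$
Thus $e<6k$. Since $e$ divides $l$, we get $e=1$, proving the claim.

Now let $j\ne i$, and suppose that $\pi_i(\ker p_j)=1$. Then $\pi_i$ factors through $p_j(M_0)$. Its image is non-abelian, so its kernel in $p_j(M_0)$ does not contain $W'$. By $(*)$ we get $\ker\pi_i\le\ker\pi_j$. These groups are conjugate, hence equal, contradicting the claim.

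So $\pi_i(\ker p_j)\ge A_k$ for every $j\ne i$. Since $A_k$ is perfect, iterated commutators show that $\pi_i\big(\bigcap_{j\ne i}\ker p_j\big)\ge A_k$. By $(*)$, the elements of $M_0$ supported on the $i$-th block include all of $W'$. $\square$

To prove (3), embed each $\mathrm{Mon}(\gamma_2\circ F_\varepsilon)$ in $W\wr\mathrm{Mon}(\gamma_2)$, using the same coset representatives for $\gamma_2$. By Lemma 11 the image is determined by the monodromy homomorphism of $F_\varepsilon$ modulo $W'$. The characters of $W/W'\cong\mathbb Z_2^2$ are generated by the sign on $k$ blocks and the sign on $dk$ points. These are determined by the local cycle types of $\gamma_1$ and $F_\varepsilon$, which do not depend on $\varepsilon$. So the images coincide.

To prove (2), put $\gamma=\gamma_2\circ\gamma_1$. By Lemma 11, $\mathrm{Mon}(\gamma)$ contains $A_k^l$. So every root of $\gamma(T)-\gamma(t)$ other than $T=t$ has degree at least $k-1>d$ over $\mathbb C(t)$.

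If $\alpha$ is an automorphism of $\mathcal D_\varepsilon$, then $\gamma(f_\varepsilon\circ\alpha)=\gamma(f_\varepsilon)$, and $f_\varepsilon\circ\alpha$ has degree at most $d$ over $\mathbb C(f_\varepsilon)$. Hence $f_\varepsilon\circ\alpha=f_\varepsilon$. So $\alpha$ fixes the unique critical point over each $b_{\varepsilon,j}$. A non-trivial automorphism of $S$ has at most $2g+2<s$ fixed points, so $\alpha=1$. This completes the proof of Theorem 3. $\square$

**Corollary 12.** *Every Belyi surface of positive genus carries two dessins with a common passport and $\mathrm{tot}=1,0$, and two with a common passport and $\mathrm{tot}=3,1$. In each pair only the first is Z-orientable. Thus the passport determines Z-orientability among the dessins on $S$ if and only if $S$ has genus $0$.*

*Proof.* Take $n=2$ and $\varepsilon\ne0$. Since $\gamma$ has odd degree, it takes the value $1$ with odd multiplicity somewhere. So $\mathcal D_0$ and $\mathcal D_\varepsilon$ have a face of odd degree, and their non-trivial cyclic twists are not Z-orientable. They form the first pair.

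For the second pair, replace their Belyi functions $\beta$ by $\beta_1=4\beta(1-\beta)$. Then $1-\beta_1$ is always a square, while $\beta_1$ is a square only for $\mathcal D_0$.

In genus $0$ the Jacobian is trivial. As noted in [5], Z-orientability then just means that all vertex degrees are even. $\square$

**Example 13.** Let $S$ be a hyperelliptic curve $y^2=\prod_{i=1}^{2g+2}(x-\lambda_i)$ with $g\ge2$, rational $\lambda_i$ and automorphism group of order $2$. Both the Galois group and $\mathrm{Aut}(S)$ act trivially on $J(S)[2]$. So for $n=2$ the dessins $\mathcal D_\varepsilon$ with $\varepsilon\ne0$ lie in $4^g-1$ different Galois orbits. Yet they have the same surface, passport and monodromy permutation group, and all have $\mathrm{tot}=0$.

**Remark 14.** The Z-orientable cyclic twists of a dessin correspond to the subgroups of index $2$ in $M$ which contain $H$. So $\mathrm{tot}=[M:HM^2]-1$, where $M^2$ is generated by the squares, and this depends only on the permutation group. In particular, for $n=2$ part (3) of Theorem 3 does not extend to the dessin $\mathcal D_0$ constructed above.

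## 6. Proof of Theorem 4

Suppose that $\mathcal Y$ is a dessin of degree $r$ and genus $h$ such that:

- its generators $\sigma_0,\sigma_1,\sigma_\infty$ have odd order;
- the stabiliser $K$ in its monodromy group $G$ is self-normalising;
- $K$ maps onto the four-group $V=\{1,v_0,v_1,v_\infty\}$.

The elements $(\sigma_j,v_j)$ generate $M=G\times V$ and have product $1$. For a homomorphism $\phi:K\to V$, let $H_\phi\cong K$ be its graph. This subgroup has trivial core, and its normaliser is $K\times V$. So it defines a dessin with monodromy group $M$ and automorphism group $V$, which is a $V$-covering of $\mathcal Y$.

Since $\phi$ kills elements of odd order, each cycle of $\sigma_j$ of length $e$ lifts to two cycles of length $2e$. The passport is therefore independent of $\phi$, and Euler's formula gives the genus
$$g=r+2h-1 .$$
By Theorem 1(3), the three cyclic twists are Z-orientable exactly when $\phi(K)$ lies in $\langle v_\infty\rangle$, $\langle v_0\rangle$ and $\langle v_1\rangle$ respectively. Letting $\phi(K)$ run through the five subgroups of $V$ gives the five dessins required.

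It remains to construct $\mathcal Y$. A Sylow 2-subgroup $K_0$ of $G_0=\mathrm{PSL}_2(7)$ is dihedral of order $8$, is self-normalising, and has index $21$. If $x,y$ are generators of orders $2,3$ with product of order $7$, then $y$ and $xyx$ give a generating triple of type $(3,3,7)$. The corresponding dessin on $G_0/K_0$ has $r=21$ and $h=3$. This gives $g=26$.

An element of order $3$ or $7$ is a product of two of its own non-trivial powers. So for all $a\ge2$ and $b\ge1$ there is a covering $f$ of the sphere, with monodromy $G_0$ acting on $G_0/K_0$, having $a$ branch values of order $3$ and $b$ of order $7$. Its genus $h$ satisfies $2h-2=-42+14a+18b$.

Take an odd integer $k>a+b$, and place the branch values at consecutive $k$-th roots of unity. Let $\mathcal Y$ be the dessin of $\gamma\circ f$, where
$$\gamma(t)=t^k\quad\text{or}\quad\gamma(t)=T(t^k),\qquad T(t)=\frac{t^3(2-t)}{2t-1}.$$
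The Belyi function $T$ fixes $0,1,\infty$ and has cycle type $(3,1)$ over each. So the generators of $\mathcal Y$ have odd order. Its stabiliser maps onto $K_0$, and hence onto $V$.

We check that $\mathcal Y$ has no non-trivial automorphism. The group $\mathrm{Mon}(\gamma)$ is soluble, so the kernel of the action on blocks induces $G_0$ on each block. Its orbits are therefore the blocks, and every automorphism of $\mathcal Y$ descends to a deck transformation of $\gamma$. Such a transformation fixes $0$ and $\infty$ and permutes the $k$-th roots of unity. It also preserves the branch values of $f$, so it is trivial. Since $K_0$ is self-normalising, the automorphism itself is trivial.

The genera obtained are
$$g=21k-41+14a+18b\qquad\text{and}\qquad g=84k-41+14a+18b .$$
For $2\le a\le13$ and $1\le b\le7$, the numbers $14a+18b$ are at most $308$ and cover all even residues modulo $168$. Hence every $g\ge2031$ arises with an odd $k\ge21$, from the first formula if $g$ is even and from the second if $g$ is odd. $\square$

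**Remark 15.** Theorem 4 leaves finitely many positive genera undecided. Also, Theorem 2 prescribes one class at a time. We have not been able to prescribe the classes of $\beta$ and $1-\beta$ modulo squares simultaneously. In particular, we do not know whether every Belyi surface of positive genus carries dessins with a common passport and $\mathrm{tot}=0$ and $3$.

## References

[1] G. V. Belyi, Galois extensions of a maximal cyclotomic field, *Izv. Akad. Nauk SSSR Ser. Mat.* 43 (1979), 267–276.

[2] A. Borisov, On a question of Craven and a theorem of Belyi, *Proc. Amer. Math. Soc.* 131 (2003), 3677–3679.

[3] F. Buonerba, Belyi maps with bounded ramification and universal curves, arXiv:2612.27302.

[4] J. C. García and R. A. Hidalgo, On $n$-th roots of meromorphic maps, *Rev. Colombiana Mat.* 54 (2020).

[5] E. Girondo, G. González-Diez, R. A. Hidalgo and G. A. Jones, Zapponi-orientable dessins d'enfants, *Rev. Mat. Iberoam.* 36 (2020); arXiv:1909.07272.

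[6] S. Mochizuki, Noncritical Belyi maps, *Math. J. Okayama Univ.* 46 (2004), 105–113.

[7] Z. Scherr and M. E. Zieve, Separated Belyi maps, arXiv:1310.2555.

[8] V. Singh, Separating Galois orbits of dessins d'enfants, arXiv:2612.40229.
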